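\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\RUC}{\mathrm{RUC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\orb}{\overline{\mathrm{orb}}}

\title{Ambitability of SIN groups and some other topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every topological group with small invariant neighborhoods, in particular
every abelian topological group, is either precompact or ambitable. The same holds for
nilpotent, non-archimedean and Roelcke precompact groups. For these classes this answers a
question of Pachl, identifies the topological centre of the convolution algebra
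$\RUC(G)^*$, and shows that unique amenability is equivalent to precompactness.
For arbitrary groups Pachl's question remains open; we find three restrictions on a
possible counterexample.
\end{abstract}

\section*{Introduction}
\subsection*{The problem and the notions involved}

This paper is motivated by a question of J.~Pachl \cite{Pa09}: \emph{is every topological group
either precompact or ambitable?} The question was recently repeated in \cite{Pa26}, and to our
knowledge it has been open even for metrizable abelian groups. We answer it affirmatively for all
SIN groups and for several other classes, with no restriction on the size of the group.
We do not settle it for arbitrary groups. All groups below are Hausdorff, and all results are
proved in ZFC.

\footnotetext{\emph{Keywords and phrases.} Ambitable group, SIN group, $\tau$-boundedness,
thick set, topological centre, invariant mean.

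\emph{2020 MSC.} Primary: 22A05. Secondary: 43A10, 43A07, 54H11.}

Let $G$ be a topological group with the identity $e$, and let $\N=\N(G)$ be the family of
symmetric open neighborhoods of $e$. By $\RUC(G)$ we denote the Banach space of bounded functions
$f:G\to\IR$ such that $\sup_{x\in G}|f(ux)-f(x)|\to0$ as $u\to e$. For $g\in G$ we put
$f^g(x)=f(xg)$, and $\orb(f)$ stands for the closure of $\{f^g:g\in G\}$ in $\IR^G$.
A pseudometric on $G$ is called \emph{admissible} if it is continuous and right-invariant. For instance,
every $f\in\RUC(G)$ gives the admissible pseudometric
$d_f(x,y)=\sup_{g\in G}|f(xg)-f(yg)|$. We write $\Lip(d)$ for the set of all functions $G\to[-1,1]$
that are $1$-Lipschitz with respect to $d$. The group $G$ is called
\begin{itemize}
\item \emph{ambitable}, if for each admissible $d$ there is $f\in\RUC(G)$ such that
$\Lip(d)\subset\orb(f)$;
\item a \emph{SIN group}, if $e$ has a base of neighborhoods invariant under conjugation;
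\item \emph{non-archimedean}, if $e$ has a base of neighborhoods consisting of subgroups.
\end{itemize}
We refer to \cite{AT} and \cite{RD} for the general theory of topological groups and their uniformities.

\subsection*{Boundedness and ambitability of topological groups}

For $U\in\N$ let
\[ c(U)=\min\{|P|:P\subset G,\ G=UP\}. \]
The group $G$ is \emph{precompact} if all cardinals $c(U)$ are finite. Given an infinite cardinal $\tau$,
it is \emph{$\tau$-bounded} \cite{Gu} if $c(U)\le\tau$ for all $U\in\N$, and
\emph{Roelcke $\tau$-bounded} if for each $U\in\N$ there is a set $P$ with $|P|\le\tau$ and $G=UPU$.
Every Roelcke precompact group is Roelcke $\w$-bounded. We say that $G$ has an
\emph{attained index} if there is a largest one among the cardinals $c(U)$.

Pachl \cite{Pa09}, \cite[Theorem~3.35]{Pa13} answered his question for a large class of groups, which contains
all locally compact groups, all $\aleph_n$-bounded groups for $n\in\w$, and the additive groups of normed spaces.
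His construction needs an attained index, see Proposition~\ref{attained} below. Thus it does not apply
to groups like $\prod_{n\in\w}\ell_2(\aleph_n)$. In \cite{Pa26} he proved the ambitability of one particular
group whose index is not attained. That group is metrizable, abelian and non-archimedean.
Our main result is the following.

\begin{theorem}\label{main-sin}
Every SIN group, in particular every abelian topological group, is precompact or ambitable.
\end{theorem}

For example, the additive group of any nonzero topological vector space is ambitable.
We shall prove Theorem~\ref{main-sin} in a more general form.

\begin{theorem}\label{main-class}
Suppose that the topology of a group $G$ is generated by a family of continuous homomorphisms onto topological
groups, each of which satisfies at least one of the following conditions:
\begin{itemize}
\item[$(a)$] it is a SIN group;
\item[$(b)$] it is nilpotent;
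\item[$(c)$] it is non-archimedean;
\item[$(d)$] it is Roelcke $\w$-bounded;
\item[$(e)$] it has an attained index.
\end{itemize}
Then $G$ is precompact or ambitable.
\end{theorem}

Ambitable groups were introduced for the study of topological centres. For $\mu,\nu\in\RUC(G)^*$ and
$f\in\RUC(G)$ put
\[ (\nu f)(x)=\nu\bigl(y\mapsto f(xy)\bigr),\qquad (\mu*\nu)(f)=\mu(\nu f). \]
The \emph{topological centre} of $\RUC(G)^*$ consists of those $\mu$ for which the map $\nu\mapsto\mu*\nu$ is
weak$^*$ continuous. A functional $\mu$ is a \emph{uniform measure} if it is continuous in the pointwise topology
on $\Lip(d)$ for every admissible $d$. Whether these two classes of functionals always coincide is a problem
going back to I.~Csisz\'ar \cite{Cs}. Positive answers were given by A.~T.-M.~Lau \cite{Lau} for locally compact groups,
by S.~Ferri and M.~Neufang \cite{FN} for $\w$-bounded groups, and by Pachl for the groups mentioned above.
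A related problem of M.~Megrelishvili, V.~Pestov and V.~Uspenskij \cite{MPU} asks whether a group with exactly one left invariant
mean on $\RUC(G)$ has to be precompact. We obtain the following answers.

\begin{corollary}\label{centre}
Let $G$ be as in Theorem~\ref{main-class}, for example an arbitrary abelian topological group. Then
\begin{itemize}
\item[$(1)$] the topological centre of $\RUC(G)^*$ is the space of uniform measures;
\item[$(2)$] $\RUC(G)$ has exactly one left invariant mean if and only if $G$ is precompact.
\end{itemize}
\end{corollary}
\begin{proof}
The deduction from Theorem~\ref{main-class} is known, see \cite{Pa09,Pa13}, and we recall it.
If $\|f\|\le1$, then $\nu\mapsto\nu f$ maps the weak$^*$ compact unit ball continuously into $\Lip(d_f)$.
Hence for a uniform measure $\mu$ the linear functional $\nu\mapsto\mu(\nu f)$ is weak$^*$ continuous on this ball, and
so everywhere by the Krein--\v Smulian theorem. Thus uniform measures belong to the centre.

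If $G$ is precompact, then the pointwise and norm topologies agree on each $\Lip(d)$, so every functional is a uniform
measure. The only left invariant mean is given by the Haar measure of the completion of $G$.

Let $G$ be ambitable and $\Lip(d)\subset\orb(f)$. Denote by $S$ the weak$^*$ closure of the set of point evaluations.
The map $\nu\mapsto\nu f$ is a continuous surjection of the compact space $S$ onto $\orb(f)$, hence a quotient map.
Therefore each $\mu$ in the centre is continuous on $\orb(f)$, which gives $(1)$. Next, there are $\nu_0,\nu_1\in S$
with $\nu_if\equiv i$. If $m$ is a left invariant mean, then so are $m*\nu_0$ and $m*\nu_1$, and they differ at $f$.
This gives $(2)$.
\end{proof}

\subsection*{Thick sets and long products}

A set $Z\subset G$ is \emph{thick} if for every finite $F\subset G$ there is $g\in G$ with $Fg\subset Z$.
For $V\in\N$, a family $(Z_\alpha)$ of subsets of $G$ is \emph{$V$-separated} if
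$VZ_\alpha\cap Z_\beta=\emptyset$ whenever $\alpha\ne\beta$. We shall reduce ambitability to the existence of large
separated families of thick sets. The usual recursive construction of such a family has to accommodate $c(U)$ finite
patterns at the precision $U$, while it only guarantees room for $c(U^6)$ of them. If the index is not attained, nothing
ensures that these cardinals are equal.

We get around this by means of long products, which resemble those in L.~Zdomskyy's paper \cite{Zd} on $o$-bounded groups.
There, in Lemma~25, boundedness properties are transferred from a set of generators to the whole group. The point is that a product
\[ U_0K_0U_1K_1\cdots U_nK_n \]
of neighborhoods of $e$ and finite sets stays inside $U_0^2K_0K_1\cdots K_n$, \emph{however long it is}, provided that each
neighborhood is chosen small enough after the preceding finite sets are known. In the abelian case all the neighborhoods
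can be fixed in advance.

We use the adaptive version to produce thick sets from Roelcke boundedness (Lemma~\ref{roelcke}), and a similar way of
moving a neighborhood past a finite set also lets us correct an approximation without spoiling it (Lemma~\ref{step}).
An estimate like the one in the abelian case allows us, in a SIN group, to lengthen a product as many times as we wish. We lengthen it until a certain cardinal
stops decreasing (Lemma~\ref{central}).

To be precise, for a sequence $(U_n)_{n\in\w}$ in $\N$ and a subgroup $H$ of $G$ put
\[ W_0(H)=H,\qquad W_{n+1}(H)=H\,U_n\,W_n(H)\,U_n\,H. \]
Theorem~\ref{main-class} will be derived from the next statement, which concerns arbitrary groups.

\begin{theorem}\label{main-str}
Suppose that $G$ is neither precompact nor ambitable. Then there is an infinite cardinal $\tau$ such that $G$ is not
$\tau$-bounded, and every continuous homomorphic image $G'$ of $G$ has the following properties:
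\begin{itemize}
\item[$(1)$] $c(U^6)<c(U)$ for every $U\in\N(G')$ with $c(U)>\tau$;
\item[$(2)$] if $\sigma\ge\tau$ and $G'$ is Roelcke $\sigma$-bounded, then $G'$ is $\sigma$-bounded;
\item[$(3)$] for every sequence $(U_n)_{n\in\w}$ in $\N(G')$ there are $n\in\w$ and a subgroup $H$ of $G'$ such that
$|H|\le\tau$ and $G'=W_n(H)W_n(H)$.
\end{itemize}
\end{theorem}

\section*{Proofs}

Throughout this section $\tau$, $\sigma$ and $\kappa$ are infinite cardinals. We call $G$ \emph{$\tau$-spacious} if for
every subgroup $H$ with $|H|\le\tau$ there are $V\in\N$ and a $V$-separated family $(Z_\alpha)_{\alpha<\tau}$ of thick sets
such that $Z_\alpha H=Z_\alpha$ for all $\alpha$. We first show how this property leads to ambitability, and then
find conditions that imply it. Let us begin with some elementary facts.

\begin{proposition}\label{basics}
\begin{itemize}
\item[$(1)$] $c(g^{-1}Ug)=c(U)$ for all $U\in\N$ and $g\in G$. If $U_1,\dots,U_n\in\N$ and $c(U_i)\le\tau$ for all $i$, then
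$c(U_1^2\cap\dots\cap U_n^2)\le\tau$.
\item[$(2)$] If $Z$ is thick, then $ZZ^{-1}=G$.
\item[$(3)$] For every admissible $d$ and every $V\in\N$ there is an admissible $\rho\ge d$ with the following property:
whenever $(Z_\alpha)$ is $V$-separated and $h_\alpha\in\Lip(d)$, some $f\in\Lip(\rho)$ agrees with $h_\alpha$ on $Z_\alpha$
for each $\alpha$.
\item[$(4)$] If some continuous homomorphic image of $G$ is $\tau$-spacious, then so is $G$.
\end{itemize}
\end{proposition}
\begin{proof}
$(1)$ The first claim holds because conjugation is an automorphism. For the second one let $G=U_iP_i$ with $|P_i|\le\tau$,
and pick a point in each nonempty set of the form $\bigcap_iU_ip_i$, where $p_i\in P_i$. Any two points $x,y$ of such a set satisfy
$xy^{-1}\in\bigcap_iU_i^2$.

$(2)$ If $\{x,e\}g\subset Z$, then $x=(xg)g^{-1}\in ZZ^{-1}$.

$(3)$ There is an admissible $\rho\ge d$ such that $\{x:\rho(x,e)<2\}\subset V$, see \cite[\S3.3]{AT}. Points of distinct
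sets $Z_\alpha$ are at $\rho$-distance at least $2$. So the function equal to $h_\alpha$ on each $Z_\alpha$ is $1$-Lipschitz
with respect to $\rho$. Extend it to a $1$-Lipschitz function on $G$ and truncate to $[-1,1]$.

$(4)$ Let $\pi:G\to G'$ be a continuous surjective homomorphism. Apply the definition in $G'$ to the subgroup $\pi(H)$ and take the preimages of $V$ and of the sets $Z_\alpha$.
\end{proof}

The next lemma and proposition are essentially due to Pachl \cite{Pa09}. We include their short proofs because the lemma is needed
in a form involving a subgroup.

\begin{lemma}\label{greedy}
Let $V\in\N$ satisfy $c(V^2)\ge\kappa$, let $H$ be a subgroup with $|H|<\kappa$, and let $K_\xi$, $\xi<\kappa$, be finite
subsets of $G$. Then there are $g_\xi\in G$ such that the family $(K_\xi g_\xi H)_{\xi<\kappa}$ is $V$-separated.
\end{lemma}
\begin{proof}
We claim that $G\ne KVQ$ whenever $K$ is finite and $|Q|<\kappa$. Otherwise take such a representation with $|K|$ minimal,
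and pick $k\in K$ and $y\notin V^2Q$. Then $kVy\cap kVQ=\emptyset$, so $kVy\subset K'VQ$, where $K'=K\setminus\{k\}$. Hence
$kVQ\subset K'VQy^{-1}Q$ and $G=K'V(Q\cup Qy^{-1}Q)$, contrary to the minimality.

If $g_\eta$ has been chosen for all $\eta<\xi$, then the set $Q=\bigcup_{\eta<\xi}K_\eta g_\eta H$ has size less than $\kappa$.
Choose $g_\xi\notin K_\xi^{-1}VQ$. Since $QH=Q$, the set $K_\xi g_\xi H$ misses $VQ$. This suffices because $V$ is symmetric.
\end{proof}

\begin{proposition}\label{attained}
A non-precompact group with an attained index is ambitable.
\end{proposition}
\begin{proof}
Let $\kappa$ be the largest of the cardinals $c(U)$, and take $V\in\N$ with $c(V^2)=\kappa$. Given an admissible $d$, let $\rho$
be as in Proposition~\ref{basics}(3). There is a $\rho$-dense set $D\subset G$ with $|D|\le\kappa$. Choose finite sets
$K_\xi\subset D$ and functions $h_\xi\in\Lip(d)$, $\xi<\kappa$, so that for each finite $K\subset D$ the set
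$\{h_\xi|K:K_\xi=K\}$ is dense in $\{h|K:h\in\Lip(d)\}$. Take $g_\xi$ from Lemma~\ref{greedy} with $H=\{e\}$.
The functions $y\mapsto h_\xi(yg_\xi^{-1})$ belong to $\Lip(d)$, so there is $f\in\Lip(\rho)$ such that
$f^{g_\xi}|K_\xi=h_\xi|K_\xi$ for all $\xi$. All translates of $f$ and all members of $\Lip(d)$ are $1$-Lipschitz with respect to
$\rho$, and $D$ is $\rho$-dense. Hence $\Lip(d)\subset\orb(f)$.
\end{proof}

Without an attained index we have to treat one scale after another, as is done for the particular group of \cite{Pa26}.
The following lemma deals with a single scale. It is important that the translation in it moves the given finite set only slightly.

\begin{lemma}\label{step}
Suppose that $G$ is not precompact, and is $c(U)$-spacious for every $U\in\N$ with $c(U)$ infinite. Then for every admissible
$d$ and every $\e>0$ there is $f\in\RUC(G)$ with $\|f\|\le1$ and the following property: for each $h\in\Lip(d)$ and each finite
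$F\subset G$ there is $g\in G$ such that
\[ d(xg,x)\le\e\quad\mbox{and}\quad|f(xg)-h(x)|\le\e\qquad\mbox{for all }x\in F. \]
\end{lemma}
\begin{proof}
Choose $U\in\N$ so small that $d(u,e)\le\e/7$ for all $u\in U$ and $\tau=c(U)$ is infinite. Let $G=UP$, where $|P|=\tau$.
For a nonempty finite $K\subset P$ put
\[ U_K=\bigcap_{k\in K}k^{-1}U^2k. \]
By Proposition~\ref{basics}(1) we have $c(U_K)\le\tau$. As there are only $\tau$ such sets $K$, there is a subgroup $H$ with
$|H|\le\tau$ and $G=U_KH$ for all $K$. Take a separated family $(Z_\alpha)_{\alpha<\tau}$ of thick sets with
$Z_\alpha H=Z_\alpha$.

The space $\{h|P:h\in\Lip(d)\}\subset\IR^P$ has weight at most $\tau$. So there are functions $h_\alpha\in\Lip(d)$, $\alpha<\tau$, whose
restrictions to $P$ are dense in it. By Proposition~\ref{basics}(3) there is $f\in\RUC(G)$ with $\|f\|\le1$ that agrees with
$h_\alpha$ on $Z_\alpha$ for each $\alpha$.

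Let $h$ and $F$ be given. Find a nonempty finite $K\subset P$ with $F\subset UK$, then $\alpha$ such that $|h_\alpha-h|\le\e/7$ on
$K$, and then $g'$ with $Fg'\subset Z_\alpha$. Write $g'=ga$, where $g\in U_K$ and $a\in H$. Then
$Fg\subset Z_\alpha a^{-1}=Z_\alpha$. Consider $x=uk\in F$, where $u\in U$ and $k\in K$. We have
$xgx^{-1}=u(kgk^{-1})u^{-1}\in U^4$, whence $d(xg,x)=d(xgx^{-1},e)\le4\e/7$. Finally,
\[ |f(xg)-h(x)|=|h_\alpha(xg)-h(x)|\le d(xg,x)+2d(x,k)+|h_\alpha(k)-h(k)|\le\e. \qedhere \]
\end{proof}

\begin{proposition}\label{criterion}
Under the assumptions of Lemma~\ref{step} the group $G$ is ambitable.
\end{proposition}
\begin{proof}
Fix an admissible $d$. We define $s_n\in\RUC(G)$ recursively, starting with $s_0=0$. Given $s_n$, apply Lemma~\ref{step} to
$d_n=2^n(d+d_{s_n})$ and $\e=1/4$, denote the resulting function by $f_n$, and put $s_{n+1}=s_n+2^{-n}f_n$.

Fix $h\in\Lip(d)$ and a finite $F\subset G$. We show by induction that for each $n$ there is $g_n\in G$ such that
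\begin{equation}\label{approx}
|s_n(xg_n)-h(x)|\le2^{-n}\qquad\mbox{for all }x\in F.
\end{equation}
For $n=0$ take $g_0=e$. Given $g_n$, let $h'$ be the function
\[ y\mapsto2^n\bigl(h(yg_n^{-1})-s_n(y)\bigr) \]
truncated to $[-1,1]$. Then $h'\in\Lip(d_n)$, and by (\ref{approx}) the truncation does not affect the points of $Fg_n$.
By the choice of $f_n$ there is $g$ such that $d_n(yg,y)\le1/4$ and $|f_n(yg)-h'(y)|\le1/4$ for all $y\in Fg_n$.
For $x\in F$ and $y=xg_n$ we get
\[ s_{n+1}(yg)-h(x)=\bigl(s_n(yg)-s_n(y)\bigr)+2^{-n}\bigl(f_n(yg)-h'(y)\bigr). \]
Each of the two summands has absolute value at most $2^{-n}/4$, so $g_{n+1}=g_ng$ is as required.

The functions $s_n$, which do not depend on $h$ and $F$, converge uniformly to some $f\in\RUC(G)$. By (\ref{approx}) we have
$\Lip(d)\subset\orb(f)$.
\end{proof}

We turn to sufficient conditions for $\tau$-spaciousness. The first one is a direct application of Lemma~\ref{greedy}.

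\begin{lemma}\label{room}
Let $\kappa>\tau$ and $U\in\N$. If $c(U^6)\ge\kappa$ and $UP$ is thick for some set $P$ with $|P|\le\kappa$, then $G$ is
$\tau$-spacious.
\end{lemma}
\begin{proof}
Let $H$ be a subgroup with $|H|\le\tau$. List as $(K_\xi,\alpha_\xi)$, $\xi<\kappa$, all pairs consisting of a finite subset of
$P$ and an ordinal less than $\tau$, with repetitions allowed. Lemma~\ref{greedy} with $V=U^3$ gives elements $g_\xi$ such that the sets
$K_\xi g_\xi H$ are $U^3$-separated. Then the sets
\[ Z_\alpha=\bigcup\{UK_\xi g_\xi H:\alpha_\xi=\alpha\},\qquad\alpha<\tau, \]
are $U$-separated and satisfy $Z_\alpha H=Z_\alpha$. Every finite set has a right translate inside $UK$ for some finite
$K\subset P$, and therefore inside each $Z_\alpha$.
\end{proof}

The thick set required in Lemma~\ref{room} can be obtained from Roelcke boundedness by the adaptive choice of neighborhoods from
\cite{Zd}. The next lemma is a cardinal analogue of the known connection between Roelcke precompactness and approximately
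oligomorphic actions, see \cite{BYT}.

\begin{lemma}\label{roelcke}
If $G$ is Roelcke $\sigma$-bounded, then for every $U\in\N$ there is a set $P$ with $|P|\le\sigma$ such that $UP$ is thick.
\end{lemma}
\begin{proof}
Choose $U_n\in\N$ with $U_0^2\subset U$ and $U_{n+1}^2\subset U_n$ for all $n$. Then $U_iU_{i+1}\cdots U_n\subset U_i^2\subset U$
whenever $i\le n$. For each finite sequence $s=(p_0,\dots,p_{n-1})$ in $G$, including the empty one, choose $V_s\in\N$ such that
\[ V_s\subset U_n\qquad\mbox{and}\qquad p_iV_s\subset U_np_i\quad\mbox{for all }i<n, \]
and then a set $P_s$ with $|P_s|\le\sigma$ and $G=V_sP_sV_s$. There is a set $P$ with $|P|\le\sigma$ such that $P_s\subset P$ for all
$s\in P^{<\w}$.

It suffices to prove that for any $x_0,\dots,x_{n-1}\in G$ there are $g\in G$ and $p_0,\dots,p_{n-1}\in P$ with
\[ x_ig\in U_iU_{i+1}\cdots U_{n-1}p_i\qquad\mbox{for all }i<n. \]
For $n=0$ there is nothing to prove. Suppose that $g$ and $s=(p_0,\dots,p_{n-1})$ have been found, and let $x_n\in G$.
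Write $x_ng=vp_nw$, where $v,w\in V_s$ and $p_n\in P_s$, and put $g'=gw^{-1}$. Then $x_ng'=vp_n\in U_np_n$, and for $i<n$ we have
\[ x_ig'\in U_i\cdots U_{n-1}p_iV_s\subset U_i\cdots U_{n-1}U_np_i. \qedhere \]
\end{proof}

For SIN groups Roelcke $\sigma$-boundedness is the same as $\sigma$-boundedness, so a different construction is needed.
It relies on a standard fact about piecewise syndetic sets, cf.\ \cite[\S4.4]{HS}.

\begin{lemma}\label{translates}
Let $Y\subset G$ be such that $KY$ is not thick for any finite $K\subset G$. Then for every $m\in\w$ some finite subset of $G$
cannot be covered by $m$ right translates of $Y$.
\end{lemma}
\begin{proof}
We use induction on $m$, for all such sets $Y$ simultaneously. The case $m=0$ is trivial. As $Y$ is not thick, there is a finite
set $F$ no right translate of which lies in $Y$. The set $Y'=F^{-1}Y$ again satisfies the assumption, so some finite set $E$ cannot
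be covered by $m$ right translates of $Y'$. Given $g_0,\dots,g_m\in G$, pick $x\in E$ outside $Y'g_1\cup\dots\cup Y'g_m$. Then $Fx$
misses $Yg_1\cup\dots\cup Yg_m$ and is not contained in $Yg_0$. Thus $FE$ cannot be covered by $m+1$ right translates of $Y$.
\end{proof}

The next lemma is the main step towards Theorem~\ref{main-sin}. In its proof the finite subsets of $G$ are not enumerated at all.
Instead, Lemma~\ref{translates} supplies one countable set of translations that serves all of them.

\begin{lemma}\label{central}
Let $(U_n)_{n\in\w}$ be a sequence in $\N$ such that $W_n(H)$ is not thick for any $n\in\w$ and any subgroup $H$ with
$|H|\le\tau$. Then $G$ is $\tau$-spacious.
\end{lemma}
\begin{proof}
By induction on $n$, the set $W_n(H)$ is symmetric, increases with $H$, and satisfies
\begin{equation}\label{words}
HW_n(H)H=W_n(H)\subset U_nW_n(H)\subset W_{n+1}(H).
\end{equation}
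Moreover, if $H$ is the union of a chain of subgroups $H_\xi$, then $W_n(H)=\bigcup_\xi W_n(H_\xi)$.

1. Let $\kappa_n$ be the least size of a subgroup $H$ for which $W_n(H)$ is thick. It is defined because $W_n(G)=G$.
We have $\kappa_n\ge\kappa_{n+1}>\tau$ for all $n$. Hence we can fix $n$ such that $\kappa_n=\kappa_{n+1}$. Denote this uncountable
cardinal by $\kappa$, and fix a subgroup $A=\{a_\xi:\xi<\kappa\}$ for which $W_n(A)$ is thick.

2. We claim that for every subgroup $L$ with $|L|<\kappa$ there is a countable set $E(L)\subset G$ that cannot be covered by
finitely many \emph{left} translates of $Y=W_{n+1}(L)$. Indeed, if $K$ is finite, then the subgroup $L'$ generated by $K\cup L$
has size less than $\kappa=\kappa_{n+1}$, and therefore the set $KY\subset W_{n+1}(L')$ is not thick. By Lemma~\ref{translates}, for each $m$
there is a finite set $E_m$ that cannot be covered by $m$ right translates of $Y$. Since $Y=Y^{-1}$, we may take
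$E(L)=\bigcup_{m\in\w}E_m^{-1}$.

3. Let $H_0$ be any subgroup with $|H_0|\le\tau$. For $\xi<\kappa$ let $H_{\xi+1}$ be the subgroup generated by
$H_\xi\cup\{a_\xi\}\cup E(H_\xi)$, and take unions at limit stages. The recursion can be carried out, because
$|H_\xi|\le\tau+|\xi|<\kappa$. Put
\[ L_\xi=W_n(H_{\xi+1})\setminus W_{n+1}(H_\xi),\qquad\xi<\kappa. \]
By (\ref{words}) we have $L_\xi H_0=L_\xi$. If $\eta<\xi$, then
\[ U_nL_\eta\subset U_nW_n(H_\xi)\subset W_{n+1}(H_\xi), \]
and the last set misses $L_\xi$. As $U_n$ is symmetric, the family $(L_\xi)_{\xi<\kappa}$ is $U_n$-separated.

4. Every finite $F\subset G$ has a right translate inside $L_\xi$ for \emph{all} sufficiently large $\xi<\kappa$. To see this, find
$g$ with $Fg\subset W_n(A)$, and then $\xi_0<\kappa$ with $Fg\subset W_n(H_{\xi_0})$. Let $\xi_0\le\xi<\kappa$. By step~2 there is
\[ a\in E(H_\xi)\setminus\bigcup_{x\in F}(xg)^{-1}W_{n+1}(H_\xi). \]
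Then $Fga$ misses $W_{n+1}(H_\xi)$. Since $a\in H_{\xi+1}$, we also have $Fga\subset W_n(H_{\xi+1})$. Thus $Fga\subset L_\xi$.

Finally, partition $\kappa$ into sets $S_\alpha$, $\alpha<\tau$, each of size $\kappa$ and hence cofinal in $\kappa$. The sets
$Z_\alpha=\bigcup_{\xi\in S_\alpha}L_\xi$ are thick, $U_n$-separated, and satisfy $Z_\alpha H_0=Z_\alpha$.
\end{proof}

The last lemma reduces nilpotent groups to abelian ones. We use the standard fact that $\tau$-boundedness is inherited by subgroups
and by continuous homomorphic images, see \cite[\S5.1]{AT}.

\begin{lemma}\label{nilpotent}
A nilpotent topological group $G$ is $\tau$-bounded provided all its abelian continuous homomorphic images are $\tau$-bounded.
\end{lemma}
\begin{proof}
We use induction on the nilpotency class, the abelian case being trivial. Let $A$ be the term of the lower central series of $G$
such that $[G,A]$ is its last nontrivial term, and let $Z$ be the closure of $[G,A]$. Then $Z$ is central. By the inductive
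assumption $G_1=G/Z$ is $\tau$-bounded, and hence so is its subgroup $G_2=AZ/Z$. The commutator induces a continuous map
$b:G_1\times G_2\to Z$ that is a homomorphism in each variable. Its image $S$ is symmetric and generates a dense subgroup of $Z$.

Call a subset of $Z$ \emph{small} if for each $V\in\N(Z)$ it can be covered by $\tau$ translates of $V$. Given $V\in\N(Z)$, choose
$O_i\in\N(G_i)$ with $b(O_1\times O_2)\subset V$, and sets $P_i$ with $|P_i|\le\tau$ and $G_i=O_iP_i$. For $u_i\in O_i$ and
$p_i\in P_i$ we have
\[ b(u_1p_1,u_2p_2)=b(u_1,u_2)\,b(u_1,p_2)\,b(p_1,u_2p_2)\in V\cdot b(G_1,p_2)\cdot b(p_1,G_2). \]
The groups $b(G_1,p_2)$ and $b(p_1,G_2)$ are $\tau$-bounded, so $S$ is covered by $\tau$ translates of $V^3$. Thus $S$ is small.
In the abelian group $Z$, finite products, countable unions and closures of small sets are small. Hence $Z$ is $\tau$-bounded.

Now let $U\in\N(G)$. There are $P\subset G$ and $Q\subset Z$ of size at most $\tau$ with $G=UPZ$ and $Z=(U\cap Z)Q$. As $Z$ is
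central, $G=U^2PQ$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main-str}.}
By Proposition~\ref{criterion} there is $O\in\N(G)$ such that $\tau=c(O)$ is infinite and $G$ is not $\tau$-spacious. If $G$ were
$\tau$-bounded, it would have an attained index, contrary to Proposition~\ref{attained}. Let $G'$ be a continuous homomorphic image
of $G$. By Proposition~\ref{basics}(4) it is not $\tau$-spacious.

$(1)$ Suppose that $c(U^6)=c(U)=\kappa>\tau$. Then $G'=UP$ for some $P$ with $|P|=\kappa$, and $G'$ is $\tau$-spacious by
Lemma~\ref{room}, a contradiction.

$(2)$ Suppose that $G'$ is Roelcke $\sigma$-bounded but not $\sigma$-bounded. Choose $U\in\N(G')$ with $c(U^6)>\sigma$.
Lemma~\ref{roelcke} gives a thick set $UP$ with $|P|\le\sigma$, and Lemma~\ref{room} with $\kappa=\sigma^+$ leads to the same
contradiction.

$(3)$ By Lemma~\ref{central} some set $W_n(H)$ with $|H|\le\tau$ is thick. It is also symmetric, so $G'=W_n(H)W_n(H)$ by
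Proposition~\ref{basics}(2).
\hfill$\Box$
\medskip

\noindent\textbf{Proofs of Theorems~\ref{main-sin} and \ref{main-class}.}
Theorem~\ref{main-sin} is a special case of Theorem~\ref{main-class}. Let the topology of $G$ be generated by continuous surjective
homomorphisms $\pi_i:G\to G_i$ as in Theorem~\ref{main-class}. Assume that $G$ is neither precompact nor ambitable, and take $\tau$
from Theorem~\ref{main-str}.

We first show that every continuous homomorphic image $G'$ of $G$ that is a SIN group is $\tau$-bounded. Given $U\in\N(G')$, choose
conjugation-invariant $U_n\in\N(G')$ such that $U_0^8\subset U$ and $U_{n+1}^2\subset U_n$ for all $n$. Let $n$ and $H$ be as in
Theorem~\ref{main-str}(3); by (\ref{words}) we may assume that $n\ge1$. Each $U_j$ commutes with every subset of $G'$, and
$U_0U_1\cdots U_{n-1}\subset U_0^2$. Consequently
\[ G'=W_n(H)W_n(H)=(U_0U_1\cdots U_{n-1})^4H\subset U_0^8H\subset UH, \]
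and $c(U)\le\tau$.

It follows that each $G_i$ is $\tau$-bounded. In case $(a)$ this has just been proved, and in case $(b)$ we apply in addition
Lemma~\ref{nilpotent}. In case $(c)$ every open subgroup $U$ of $G_i$ satisfies $U^6=U$, so $c(U)\le\tau$ by
Theorem~\ref{main-str}(1). In case $(d)$ we use Theorem~\ref{main-str}(2) with $\sigma=\tau$. In case $(e)$ choose $U\in\N(G_i)$ for which
$c(U^6)$ takes the largest possible value. Then $c(U^6)=c(U)$, so this value is at most $\tau$ by Theorem~\ref{main-str}(1).

Every neighborhood of the identity of $G$ contains a finite intersection of sets of the form $(\pi_i^{-1}(U))^2$, where
$U\in\N(G_i)$, and $c(\pi_i^{-1}(U))=c(U)\le\tau$. By Proposition~\ref{basics}(1) the group $G$ is $\tau$-bounded, which contradicts
the choice of $\tau$.
\hfill$\Box$
\medskip

\noindent\textbf{Remark.}
Outside the class of SIN groups, condition $(3)$ of Theorem~\ref{main-str} alone does not imply $\tau$-boundedness.
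Let $G$ be the group of finitely supported permutations of a set of size greater than $\tau$, with the topology of pointwise convergence.
Let $U$ be the pointwise stabilizer of a finite set $F$, and let $H$ consist of those elements of $G$ that are supported in a fixed countably
infinite set containing $F$. For each $g\in G$ some $h\in H$ moves $F$ off the support of $g$, so that $h^{-1}gh\in U$. Thus $G=HUH$,
although $G$ is not $\tau$-bounded. This particular group violates conditions $(1)$ and $(2)$ and is ambitable. We know no group
that satisfies all three conditions without being $\tau$-bounded. If there is none, then Pachl's question has an affirmative answer in
general.
\hfill$\Box$

\end{document}
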